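\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Hs}{\mathcal H^{n-1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{On measurable sets which are critical for the heat content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the bounded measurable subsets of a smooth Riemannian manifold which are critical for the heat content under volume preserving deformations. The set is not assumed to be open, connected or of finite perimeter. Apart from trivial cases, it is critical at all times if and only if it agrees almost everywhere with an isoparametric tube, whose boundary is a smooth hypersurface which may touch itself. This extends a theorem of Savo on smooth domains in analytic manifolds. It is enough to assume criticality at a set of times with infinite sum, or for infinitely many exit time moments, and neither condition can be weakened.
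\end{abstract}

\noindent{\it AMS classification:} 58J35, 35N25, 35R35, 49Q10

\section{Introduction and main results}

This paper is about the subsets $\Omega$ of a Riemannian manifold at which the heat content $H_\Omega(t)$ is stationary among sets of the same volume. Smooth bounded domains were treated by Savo in \cite{S3}. He proved that criticality at all times, criticality for all exit time moments $T_k$, and the constant flow property are equivalent, and that in an analytic manifold they characterize the isoparametric tubes.

That proof, like those in \cite{S1,S2} on which it rests, starts from a smooth boundary. The functionals and the deformations, however, make sense for any measurable set. Critical points of such functionals have no obvious reason to be smooth: the Bernoulli free boundary problem, which describes them at small scales, has singular conical solutions already in ${\bf R}^3$ (see \cite{AC}). Our main purpose is to show that the classification holds without any regularity assumption on the set. Precise definitions are given below.

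\begin{thm}\label{main}
Let $M$ be a complete, connected, smooth Riemannian manifold of dimension $n\geq2$. Let $\Omega\subset M$ be a bounded measurable set with $|M\setminus\Omega|>0$ and $H_\Omega\not\equiv0$. The following are equivalent.
\begin{enumerate}
\item[a)] $\Omega$ is critical for $H_\Omega(t)$ at all times $t$ in a set $S\subset(0,\infty)$ with $\sum_{t\in S}t=\infty$.
\item[b)] $\Omega$ is critical for $T_k$ for infinitely many $k$.
\item[c)] $\Omega$ has the constant flow property.
\item[d)] Up to a null set, $\Omega$ is an isoparametric tube around a closed minimal submanifold of $M$.
\end{enumerate}
If they hold, $\Omega$ is critical at all times and for all $k$.
\end{thm}

In \cite[Section 1.8]{S3} it is asked whether fewer than all the moments suffice. Theorem \ref{main} and the next result say exactly which families of moments and times do.

\begin{thm}\label{sharp}
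Let $S\subset(0,\infty)$ have finite sum and let $K$ be a finite set of positive integers. In each dimension $n\geq2$ there is a smooth bounded domain in a complete manifold which is critical for $H_\Omega(t)$ for all $t\in S$ and for $T_k$ for all $k\in K$, but is not an isoparametric tube. If $S$ is finite, the manifold and the domain can be taken analytic.
\end{thm}

Let us recall the closest work after \cite{S3}. Cavallina and Pinamonti \cite{CP} prescribe a constant heat flow at a sequence of times; this is a linear condition on the flow, whereas criticality is a quadratic one. They characterize Euclidean balls among Lipschitz domains when the times do not tend to $0$, and among smooth domains when they do. On manifolds they consider smooth domains and conclude by \cite{S2}. Non-spherical solutions of a related two-time problem are constructed in \cite{BCP}. For rough Euclidean domains, Figalli and Zhang \cite{FZ} proved Serrin's theorem for sets of finite perimeter with a density bound. The regularity of non-minimizing solutions of the Euclidean Bernoulli problem is studied in \cite{KW,DHN,Re}.

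\subsection{The heat content and the exit time moments}

We write $\Delta=-\dv\nabla$ and let $\chi$ be the characteristic function of $\Omega$. Functions on $\Omega$ are extended by zero. As is usual for measurable sets, the Dirichlet condition is expressed by the space
$$
\V=\{w\in H^1(M): w=0\ \text{a.e. on }M\setminus\Omega\},
$$
which is $H^1_0(\Omega)$ when $\Omega$ is a Lipschitz domain. The Dirichlet integral on $\V$ defines a positive self-adjoint operator $\Delta_\Omega$, with compact resolvent, on the closure of $\V$ in $L^2$. Let $\chi_0$ be the projection of $\chi$ on this closure, so that $\chi_0=\chi$ if $\Omega$ is open. We set
$$
u_t=e^{-t\Delta_\Omega}\chi_0,\qquad H_\Omega(t)=\int u_t,\qquad T_k(\Omega)=k\int_0^\infty t^{k-1}H_\Omega(t)\,dt .
$$
The two cases excluded from Theorem \ref{main} are those in which $H_\Omega$ is constantly $|M|$ or $0$.

\subsection{Deformations and critical sets}

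A smooth compactly supported vector field $V$ defines the maps $f_\eps(x)=\exp_x(\eps V)$ and the sets $\Omega_\eps=f_\eps(\Omega)$. A dot will denote the derivative at $\eps=0$. Following \cite{S3}, we call $\Omega$ {\it critical} for a functional $\mathcal F$ if $\dot{\mathcal F}=0$ whenever $\int_\Omega\dv V=0$.

\subsection{Constant flow property}

\begin{defi}
The set $\Omega$ has the {\rm constant flow property} if, after a change on a null set, it is the interior of its closure, the Hausdorff measure $\sigma=\Hs|_{\bd\Omega}$ is finite, and for each $t>0$ the function $u_t$ is continuous on $M$ and satisfies
$$
\Delta u_t+\bd_tu_t=-c(t)\,\sigma
$$
in the sense of distributions on $M$, for some constant $c(t)$.
\end{defi}

For a smooth domain with inner unit normal $N$, this is the condition $\bd_Nu_t=c(t)$ of \cite{S1}.

\subsection{Isoparametric tubes}

\begin{defi}\label{tube}
Let $P$ be a closed submanifold of $M$, not necessarily connected, with normal exponential map $\Phi$. An open set $\Omega$ is an {\rm isoparametric tube} of radius $R$ around $P$ if:
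\begin{enumerate}
\item[i)] $\Phi$ is an immersion on $\{|\nu|\leq R\}$ and maps $\{|\nu|<R\}$ diffeomorphically onto $\Omega=\{d(\cdot,P)<R\}$;
\item[ii)] the vectors of length $R$ which have the same image as another one form a null subset of $\{|\nu|=R\}$;
\item[iii)] for $0<r<R$, the hypersurface $\{d(\cdot,P)=r\}$ has constant mean curvature.
\end{enumerate}
\end{defi}

For smooth domains this is the definition of \cite{S2,S3}, so Theorem \ref{main} contains the main theorem of \cite{S3}. Points of self-contact must be allowed, because the disk of radius $1/2$ in ${\bf R}^2/{\bf Z}^2$ is critical.

\subsection{Remarks}

In Euclidean and hyperbolic space a closed minimal submanifold is a finite set, so d) describes the finite unions of disjoint equal balls. In the round sphere, every component of a critical set is one of the smooth domains listed in \cite[Theorem 4]{S3}.

For an open set one may prefer the space $H^1_0(\Omega)$ to $\V$. Theorem \ref{main} remains true, with the same proof, provided $\Omega$ has no cracks: $|B_r(x)\setminus\Omega|>0$ for all $x\in\bd\Omega$ and $r>0$. In that case $\Omega$ itself is a tube. This proviso is needed. In the round projective plane, the set $\{0<d(\cdot,{\bf RP}^1)<1\}$ is not a tube, yet it is critical for this boundary condition, since the two banks of the crack cancel in formula \eqref{hadamard} below. We do not classify such cracks, which the space $\V$ does not see.

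The examples in Theorem \ref{sharp} have two boundary components. We do not claim examples with connected boundary.

\subsection{Scheme of proof}

Section 2 computes the first variation without boundary integrals and reduces a) and b) to criticality at all times. The use of analyticity and large time asymptotics there is similar to \cite{CP}.

Section 3 is the main step, and proves c). It relies on Weiss's monotonicity formula \cite{We} and on De Silva's flatness theorem \cite{D,DFS}, which give a dense smooth part $\Gamma$ of the boundary. Criticality at all times then bounds the second fundamental form of $\Gamma$. As a result $\Gamma$ can end only where two sheets touch, and the gap between them behaves like a solution of the obstacle problem. The non-degeneracy argument for that problem \cite{Ca} shows that the rest of the boundary is negligible.

Section 4 proves that c) implies d), and closes the circle. The arguments of \cite{S2} need a smooth boundary, so we use the wave equation and Tataru's theorem \cite{Ta} instead. This follows the spirit of Belishev's boundary control method \cite{Be} and of Krein's theory of strings.

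Theorem \ref{sharp} is proved in Section 5, with two lemmas deferred to the appendices. The letters $c,C$ denote positive constants which may change from line to line.

\section{The first variation formula}

For $-s$ outside the spectrum, let $v_s=(\Delta_\Omega+s)^{-1}\chi_0$. Then $Q(s)=\int v_s$ is the Laplace transform of $H=H_\Omega$, and $T_k=(-1)^{k-1}kQ^{(k-1)}(0)$. The weak maximum principle gives $0\leq sv_s\leq1$ and $v_{s'}\leq v_s$ for $s'\geq s>0$.

\begin{lemma}\label{variation}
The functionals $Q(s)$, $H(t)$, $T_k$ are differentiable along every $V$. The Laplace transform of $\dot H$ is $\dot Q$, and $\dot T_k=k\int_0^\infty t^{k-1}\dot H\,dt$. Moreover
\begin{equation}\label{dq}
\dot Q(s)=\int 2\nabla V(\nabla v_s,\nabla v_s)+\big(2v_s-\scal{\nabla v_s}{\nabla v_s}-sv_s^2\big)\dv V,
\end{equation}
and $s\dot Q(s)\to\int\chi_0\dv V$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
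As in \cite{S3}, we keep $\Omega$ fixed and use the metrics $g_\eps=f_\eps^*g$. The space $\V$ does not change, and $v_s\in\V$ depends smoothly on $(\eps,s)$. It is the stationary point of $\int(2w-\scal{\nabla w}{\nabla w}-sw^2)$, computed in $g_\eps$, and $Q(s)$ is the stationary value. So only the metric has to be differentiated, which gives \eqref{dq}.

Next,
\begin{equation}\label{contour}
H(t)=\frac1{2\pi i}\int e^{st}Q(s)\,ds,
\end{equation}
the integral being over the rays $\arg(s-1)=\pm3\pi/4$. On these rays $\bd_\eps Q=O(1/|s|)$ uniformly in $\eps$, so we may differentiate under the integral. This proves the assertions on $\dot H$ and $\dot T_k$.

Testing the equation of $v_s$ with $v_s\dv V$ turns \eqref{dq} into
\begin{equation}\label{dq2}
\dot Q(s)=\int v_s\dv V+b(v_s,v_s),
\end{equation}
where $b(v,w)=\int2\nabla V(\nabla v,\nabla w)+v\scal{\nabla w}{\nabla\dv V}$ is bounded on $\V\times\V$. By the spectral theorem, $sv_s\to\chi_0$ in $L^2$ and $s\|v_s\|^2_{H^1}\to0$. The last assertion follows.
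\end{proof}

The integrand in \eqref{dq} is the divergence of $2\scal V{\nabla v_s}\nabla v_s+(2v_s-|\nabla v_s|^2-sv_s^2)V$. So, if $\Omega$ is a smooth domain near the support of $V$, we recover Hadamard's formula
\begin{equation}\label{hadamard}
\dot Q(s)=-\int_{\bd\Omega}\scal VN(\bd_Nv_s)^2 .
\end{equation}

\begin{lemma}\label{zeros}
If $\dot H\not\equiv0$, then the positive zeros of $\dot H$ have finite sum, and $\dot T_k\neq0$ for all large $k$.
\end{lemma}

\begin{proof}
By \eqref{dq2},
$$
\dot H(t)=\int u_t\dv V+t\int_0^1b(u_{\tau t},u_{(1-\tau)t})\,d\tau .
$$
Since $\|u_t\|_{H^1}\leq C(\re t)^{-1/2}$, the function $\dot H$ is holomorphic for $\re t>0$, with $|\dot H(t)|\leq C|t|/\re t$. Hence $\dot H(1/z)/z$ is bounded for $\re z\geq1$. By Blaschke's condition, the zeros of $\dot H$ in any bounded interval have finite sum.

Now $\dot Q$ is meromorphic, with poles of order at most two on the negative axis. We move the contour in the derivative of \eqref{contour} to the left. If there were no poles, $\dot H(t)$ would be $O(e^{-\lambda t})$ as $t\to+\infty$, for every $\lambda$. The Phragm\'en--Lindel\"of principle, applied in two quadrants and then in the half-plane, would give $|e^{\lambda(t-1)}\dot H(t)/t|\leq C$ for $\re t\geq1$, with $C$ independent of $\lambda$. This forces $\dot H\equiv0$.

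So there is a rightmost pole $-\lambda$, and $\dot H(t)=(a_0+a_1t+o(1))e^{-\lambda t}$ with $(a_0,a_1)\neq0$. Thus $\dot H$ has a strict constant sign for large $t$, and $\dot T_k$ has that sign for large $k$.
\end{proof}

\begin{prop}\label{multiplier}
Assume a) or b) of Theorem \ref{main}. Then there is a function $\gamma$ such that
\begin{equation}\label{lagrange}
\dot Q(s)=\gamma(s)\int_\Omega\dv V
\end{equation}
for all $s>0$ and all $V$. Moreover $s\gamma(s)\to1$ as $s\to\infty$, and $v_s>0$ a.e. in $\Omega$.
\end{prop}

\begin{proof}
By Lemma \ref{zeros}, $\dot Q\equiv0$ whenever $\int_\Omega\dv V=0$. The linear form $V\mapsto\int_\Omega\dv V$ is not zero, because $\chi$ is not constant. This gives \eqref{lagrange}.

By Lemma \ref{variation}, $s\gamma(s)$ has a limit $a$, and $\int(\chi_0-a\chi)\dv V=0$ for all $V$. So $\chi_0-a\chi$ is constant, and it vanishes outside $\Omega$. Since $\chi_0$ is a nonzero projection of $\chi$, we get $a=1$ and $\chi_0=\chi$. Finally $s'v_{s'}\to\chi$ and $v_{s'}\leq v_s$ for $s'\geq s$, so $v_s>0$ a.e. in $\Omega$.
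\end{proof}

\section{Critical sets have the constant flow property}

In this section we prove the following.

\begin{thm}\label{regularity}
Each of a), b) in Theorem \ref{main} implies c).
\end{thm}

Write $G=\Delta_\Omega^{-1}$. If $\varphi\geq0$, then $G\varphi\geq0$ and
\begin{equation}\label{subsol}
\Delta G\varphi\leq\varphi\quad\text{as distributions on }M,
\end{equation}
as one sees by testing with $\zeta\min(1,G\varphi/\eps)$, where $\zeta\geq0$.

Fix $s_0>0$ with $\gamma(s_0)>0$ and put $v=v_{s_0}/\sqrt{\gamma(s_0)}$. Then $v=Gf$, where $f=(1-s_0v_{s_0})\chi/\sqrt{\gamma(s_0)}$, and both $v$ and $f$ are bounded and nonnegative. By \eqref{dq} and \eqref{lagrange}, there is a function $p$ with $0\leq p\leq Cv$ such that
\begin{equation}\label{stationary}
\int2\nabla V(\nabla v,\nabla v)-\big(|\nabla v|^2+\chi-p\big)\dv V=0\qquad\text{for all }V.
\end{equation}

Let $F$ be the closed set of points $x$ such that $|B_r(x)\setminus\Omega|>0$ for all $r>0$. Then $C_c^\infty(M\setminus F)\subset\V$. So on $M\setminus F$ we have $(\Delta+s_0)v_{s_0}=1$, and $v$ is smooth and positive there. All that follows takes place in a fixed compact neighborhood of $\overline\Omega$. We let $\omega$ be the volume of the Euclidean unit ball.

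\subsection{The monotonicity formula}

For a small geodesic ball $B_r=B_r(x)$, set
$$
D=\frac1{r^n}\int_{B_r}|\nabla v|^2,\qquad h=\frac1{r^{n+1}}\int_{\bd B_r}v^2,\qquad\theta=\frac{|\Omega\cap B_r|}{r^n},\qquad W=D+\theta-h,
$$
$$
X=\frac1{r^{n+1}}\int_{\bd B_r}v\,(r\bd_rv-v),\qquad Y=\frac1{r^{n+1}}\int_{\bd B_r}(r\bd_rv-v)^2 .
$$
We add the subscript $x$ when needed. Note that $X^2\leq hY$.

\begin{lemma}\label{weiss}
There is $r_0>0$ such that, uniformly for $x\in F$ and a.e. $r\leq r_0$, we have $|W|\leq C$ and
\begin{equation}\label{mono}
X=W-\theta+O(\sqrt r),\qquad rh'=2X+O(\sqrt r),\qquad rW'=2Y+O(\sqrt r).
\end{equation}
The limit $\Theta(x)=W_x(0+)$ is upper semicontinuous on $F$ and vanishes a.e. in $F$.
\end{lemma}

\begin{proof}
Let
$$
\mathcal E=r^2(1+D+h)+r^{-n}\int_{B_r}v+r^{1-n}\int_{\bd B_r}v .
$$
Testing $\Delta_\Omega v=f$ with radial cut-offs of $v$ gives $X=D-h+O(\mathcal E)$. Differentiation gives $rh'=2X+O(\mathcal E)$. Using radial cut-offs of $r\bd_r$ in \eqref{stationary}, we get
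$$
r^{1-n}\int_{\bd B_r}\big(|\nabla v|^2+\chi-2(\bd_rv)^2\big)=(n-2)D+n\theta+O(\mathcal E).
$$
Hence $r(D+\theta)'=2(Y+2X+h)-2D+O(\mathcal E)$, that is, $rW'=2Y+O(\mathcal E)$. These identities hold at every center $x$. It remains to bound $\mathcal E$ and $W$.

At almost every $x\notin\Omega$ we have $\theta\to0$ and $D\to0$ as $r\to0$, by Lebesgue's theorem. Then also $h\to0$, by the Poincar\'e and trace inequalities. Such points are dense in $F$. Fix one, and let $A=1+\sup_{r\leq2r_0}rh(r)$, which is finite. The constants in the next few lines do not depend on $r_0$.

By \eqref{subsol} and Caccioppoli's inequality, $D\leq CA/r$, and so $\mathcal E\leq CA\sqrt r$ for $r\leq r_0$. Since $W(0+)=0$ and $Y\geq0$, we get $W\geq-CA\sqrt r$. Therefore $rh'\geq-C-CA\sqrt r$, and
$$
h(r)\leq h(r_0)+C\log(r_0/r)+CA\sqrt{r_0}.
$$
As $v$ is bounded, it follows that $A\leq C/r_0+CAr_0^{3/2}$. For small $r_0$ this bounds $A$ independently of $x$.

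Thus $\mathcal E\leq C\sqrt r$ and $W\geq-C\sqrt r$ on a dense subset of $F$. For fixed $r$ these quantities are continuous in $x$, so the bounds hold on all of $F$. Finally $W+C\sqrt r$ is nondecreasing in $r$, which gives the upper bound for $W$ and the semicontinuity of $\Theta$.
\end{proof}

In particular $|rh'|\leq C$. With the mean value inequality for subsolutions, this gives
\begin{equation}\label{growth}
\sup_{B_t(x)}v\leq Ct\,\big(1+h_x(r)+|\log(t/r)|\big)^{1/2}\qquad(x\in F,\ \ r,t\leq r_0/2).
\end{equation}
So $v$ is continuous and $\{v>0\}=M\setminus F$. By Proposition \ref{multiplier} this open set agrees with $\Omega$ a.e., and {\it from now on we take $\Omega=M\setminus F$}.

The functions $(\Delta_\Omega+s_0)^{-1}\varphi$, with $\varphi$ bounded, are dense in $\V$. They are dominated by multiples of the continuous function $v$, so they lie in $H^1_0(\Omega)$. Hence
\begin{equation}\label{h10}
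\V=H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{half}
For each $x\in\bd\Omega$ there are radii $r_j\to0$ with $\theta_x(r_j)\to\Theta(x)$. One has $\Theta\geq\omega/2$ on $\bd\Omega$, and $\Omega$ is the interior of its closure.
\end{lemma}

\begin{proof}
We have $X^2\leq C|\log r|\,Y$ and $\int_0Y\,dr/r<\infty$, while $\int_0dr/(r|\log r|)=\infty$. So $X\to0$ along some sequence, and \eqref{mono} gives the first claim.

It follows that $\Theta\geq\omega/2$ at the boundary points touched by a ball contained in $\Omega$. These are dense in $\bd\Omega$, and $\Theta$ is upper semicontinuous, so the second claim holds.

Since $\Theta=0$ a.e. in $F$, the set $\bd\Omega$ is null. Every ball centered in $F$ meets $F$ in positive measure, hence it meets the interior of $F$.
\end{proof}

\subsection{Blow-ups}

Let $x_j\in\bd\Omega$ and $r_j\to0$, and let $a_j\geq1$ satisfy $h_{x_j}(r_j)\leq Ca_j^2$. For $z\in{\bf R}^n$ put
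$$
v_j(z)=\frac{v(\exp_{x_j}r_jz)}{a_jr_j},\qquad\chi_j(z)=\chi(\exp_{x_j}r_jz).
$$
Unless we say otherwise, $a_j=1$. By \eqref{growth}, $v_j\leq C|z|(1+|\log|z||)^{1/2}$. Using \eqref{growth} again at the nearby points of $F$, together with interior estimates, we see that the $v_j$ are locally equicontinuous. Along a subsequence, $v_j\to v_\infty$ locally uniformly, $\chi_j\to\chi_\infty$ weakly$^*$, and $a_j^{-2}\to\kappa$.

The function $v_\infty\geq0$ is subharmonic. On $\{v_\infty>0\}$ it is harmonic and $\chi_\infty=1$. For a test function $\zeta$ we have
$$
\int\zeta|\nabla v_j|^2=-\frac12\int v_j^2\Delta\zeta+o(1)\ \longrightarrow\ -\frac12\int v_\infty^2\Delta\zeta=\int\zeta|\nabla v_\infty|^2 .
$$
So the convergence is strong in $H^1_{\rm loc}$, and \eqref{stationary} gives
\begin{equation}\label{limit}
\dv\big(2\nabla v_\infty\otimes\nabla v_\infty-|\nabla v_\infty|^2I\big)=\kappa\nabla\chi_\infty .
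\end{equation}
We record three facts.

\smallskip
(B1) Let $\kappa>0$, and let $v_\infty=0$ on a connected open set $O$. By \eqref{limit}, $\chi_\infty$ is constant on $O$. If the constant is $0$, then each compact subset of $O$ lies in the rescaled set $F$ for large $j$. Indeed, boundary points converging to a point of $O$ would have $W(\delta r_j)\to0$ for small $\delta$, against $\Theta\geq\omega/2$.

\smallskip
(B2) If $x_j=x$ for all $j$, then $v_\infty$ is homogeneous of degree one, because $\int_0Y\,dr/r<\infty$. If also $a_j=1$, then $\int_{B_1}\chi_\infty=\Theta(x)$. Every component of $\{v_\infty>0\}\cap{\bf S}^{n-1}$ has first Dirichlet eigenvalue $n-1$. So a component which contains a hemisphere, or is contained in one, is that hemisphere.

\smallskip
(B3) If $v_\infty=\alpha z_n^++\beta z_n^-$, then \eqref{limit} gives $\alpha^2-\beta^2=\kappa(\chi_+-\chi_-)$. Here, for $\kappa>0$, $\chi_\pm$ are the constant values of $\chi_\infty$ on the two half-spaces.

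\begin{lemma}\label{viscosity}
Let $x\in\bd\Omega$, and let a ball touch $\bd\Omega$ at $x$.
\begin{enumerate}
\item[i)] If the ball lies in $F$ and has outer normal $e_n$ at $x$, then the blow-ups at $x$ converge to $v_\infty=z_n^+$, with $\chi_\infty=1_{\{z_n>0\}}$.
\item[ii)] If the ball lies in $\Omega$ and has inner normal $e_n$ at $x$, and $\Theta(x)<\omega$, then some blow-up limit at $x$ is $\alpha z_n^+$ with $\alpha\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A barrier gives $v\leq Cd(\cdot,x)$, so $h_x$ is bounded. Both $v_\infty$ and $\chi_\infty$ vanish for $z_n<0$. By (B2), $v_\infty=\alpha z_n^+$. Since $\Theta(x)\geq\omega/2$, we have $\chi_+=1$. Then $\alpha=1$ by (B3).

ii) Take the radii of Lemma \ref{half} and $a_j^2=\max(1,h_x(r_j))$. On $\{z_n>0\}$ we have $\chi_\infty=1$, and $v_\infty$ is harmonic, hence positive or identically zero. By (B2), $v_\infty=\alpha z_n^++\beta z_n^-$. As $\int_{B_1}\chi_\infty=\lim\theta_x(r_j)<\omega$, we have $\beta=0$. So $\alpha^2\leq\kappa$ by (B3).

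If $\kappa=0$ then $v_\infty=0$, whereas the normalization gives $\int_{\bd B_1}v_\infty^2=1$. Thus $\kappa>0$, and without the factors $a_j$ the slope is $\alpha/\sqrt\kappa\leq1$.
\end{proof}

Consider an open set in which all points of $\bd\Omega$ have $\Theta<\omega$. There Lemma \ref{viscosity} says that $v$ is a {\it viscosity solution} of
\begin{equation}\label{bernoulli}
\Delta v=f\ \text{ in }\{v>0\},\qquad|\nabla v|=1\ \text{ on }\bd\{v>0\}.
\end{equation}
This means that if $\psi\in C^2$, $\nabla\psi\neq0$, and $\psi^+$ touches $v$ from below (resp. above) at a boundary point, then $|\nabla\psi|\leq1$ (resp. $\geq1$) at that point.

We use De Silva's theorem \cite{D}, in the version for divergence form operators of \cite[Theorem 1.4]{DFS}. That version covers \eqref{bernoulli} in coordinates where $\det g=1$, and it gives the following.

\smallskip
{\it Consider uniformly bounded viscosity solutions $v\geq0$ of \eqref{bernoulli} in the unit ball, with uniformly bounded $f$ and with metrics close to the Euclidean one in $C^\infty$. There is $\delta>0$ such that, if $\{z_n\leq-\delta\}\subset\{v=0\}\subset\{z_n\leq\delta\}$ in the ball, then in $B_{1/2}$ the free boundary is a $C^{1,\alpha}$ graph, with a uniform bound.}
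\smallskip

In our case $f$ is an affine function of $v$ on $\{v>0\}$, so the graph is then $C^\infty$, by the hodograph method \cite{KN}.

\begin{lemma}\label{flat}
Suppose that a blow-up has $v_\infty=z_n^+$ and $\chi_\infty=1_{\{z_n>0\}}$ on $\{z_n>-c\}$. Then, on compact subsets of this half-space and for large $j$, the rescaled set $\Omega$ is the region above a smooth graph. These graphs tend to $\{z_n=0\}$ in $C^1$.
\end{lemma}

\begin{proof}
By (B1), the rescaled boundary points in a compact set approach $\{z_n=0\}$. At these points $W(\delta r_j)\to\omega/2$ for small fixed $\delta$, so $\Theta<\omega$ for large $j$. The flatness theorem therefore applies.
\end{proof}

\subsection{The smooth part of the boundary}

Let $\Gamma$ be the set of points of $\bd\Omega$ near which $\Omega$ is a smooth domain. By Lemmas \ref{viscosity} and \ref{flat}, these are exactly the boundary points touched by a ball contained in $F$. By Lemma \ref{half}, $\Gamma$ is dense in $\bd\Omega$. By \eqref{hadamard} and \eqref{lagrange},
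\begin{equation}\label{flux}
\bd_Nv_s=\sqrt{\gamma(s)}\quad\text{on }\Gamma,\quad\text{for all }s>0 .
\end{equation}
So far we have used a single value of $s$. The next lemma uses $s\to\infty$; its proof is the elliptic form of the heat flow asymptotics exploited in \cite{S1}.

\begin{lemma}\label{curvature}
The second fundamental form ${\rm II}$ of $\Gamma$ is bounded, and its trace $\eta$ is constant on $\Gamma$.
\end{lemma}

\begin{proof}
The function $U=1-k^2v_{k^2}$ satisfies $(\Delta+k^2)U=0$ and $0\leq U\leq1$ in $\Omega$, and $U=1$ on $\Gamma$. Near $y\in\Gamma$ let $\rho$ be the distance to the boundary, let a prime denote $\bd_\rho$, and extend $\eta$ as $\Delta\rho$. Solve
$$
2b_0'=\eta b_0,\qquad2b_{j+1}'-\eta b_{j+1}=-\Delta b_j,
$$
with $b_0=1$ and $b_j=0$ on $\Gamma$ for $j\geq1$.

The difference $U-e^{-k\rho}\sum_{j\leq3}b_jk^{-j}$ is bounded in a small ball $B_r(y)$, vanishes on $\Gamma$, and solves the equation up to $O(k^{-3})$. Comparison with $Ck^{-3}+Ce^{k(d(\cdot,y)^2-r^2)}$ shows that it is $O(k^{-3})$ near $y$, so its gradient at $y$ is $O(k^{-2})$. Thus
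$$
-\bd_NU(y)=k-\frac\eta2+\frac{\eta^2-2\eta'}{8k}+O(k^{-2}).
$$
By \eqref{flux} the left side does not depend on $y$. So $\eta$ and $\eta'=|{\rm II}|^2+{\rm Ric}(N,N)$ are constant on $\Gamma$.
\end{proof}

For $y\in\Gamma$ we use normal coordinates $z=(z',z_n)$ with $e_n=N(y)$, and define two radii in $(0,r_0]$, decreasing $r_0$ if necessary.
\begin{itemize}
\item $\tau(y)$ is the radius of the largest ball in $F$ which is tangent to $\Gamma$ at $y$.
\item $r_\Gamma(y)$ is the supremum of the $r$ such that, in the cylinder $\{|z'|<r,\ |z_n|<r\}$, the set $\Omega$ is the region above a smooth graph of slope at most $1/2$.
\end{itemize}
A limit of balls in $F$ lies in $F$, so the sets $\{\tau\geq a\}$, $a>0$, are compact subsets of $\Gamma$. A tangent ball of radius less than $\tau(y)$ meets $\bd\Omega$ only at $y$, and nondegenerately, so $\tau$ is also lower semicontinuous. Hence $\tau$ is continuous, and it tends to $0$ as $y$ approaches $\bd\Omega\setminus\Gamma$.

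\begin{lemma}\label{halfspace}
\ 
\begin{enumerate}
\item[i)] Let $y_j\in\Gamma$, $r_j\to0$ and $r_\Gamma(y_j)\geq cr_j$. Then $h_{y_j}(r_j)$ is bounded, and every blow-up limit equals $z_n$ on $\{z_n\geq0\}$.
\item[ii)] One has $r_\Gamma\geq c\,\tau$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) First take $a_j^2=\max(1,h_{y_j}(r_j))$. By Lemma \ref{curvature}, near the origin the rescaled boundaries tend to a flat disk in $C^2$. Since $\bd_Nv=1$ on $\Gamma$, boundary $C^{1,\alpha}$ estimates show that $v_\infty$ has Cauchy data $(0,\sqrt\kappa)$ on this disk. So $v_\infty=\sqrt\kappa\,z_n^+$ near $0$.

If $\kappa=0$, then $h(r_j)\to\infty$ and $h(\delta r_j)=o(h(r_j))$ for small $\delta$, against $|rh'|\leq C$. So $h(r_j)$ is bounded and we may take $a_j=1$. As $v_\infty$ is continuous, and harmonic where positive, the identity $v_\infty=z_n$ extends to the whole half-space by unique continuation.

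ii) Suppose $r_\Gamma(y_j)/\tau(y_j)\to0$, and blow up at the scale $r_j=r_\Gamma(y_j)$. By i), $v_\infty=z_n^+$ and $\chi_\infty=1_{\{z_n>0\}}$ on ${\bf R}^n$. Lemma \ref{flat} then gives $r_\Gamma(y_j)\geq2r_j$ for large $j$, which is absurd.
\end{proof}

\subsection{The thin part of the complement}

\begin{lemma}\label{sheets}
Let $y_j\in\Gamma$ and $r_j=\tau(y_j)\to0$. The blow-ups converge to $z_n^++(z_n+2)^-$. On compact sets, and for large $j$, the rescaled set $F$ is the region between two smooth graphs, which tend in $C^1$ to $\{z_n=0\}$ and $\{z_n=-2\}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{curvature} and \ref{halfspace}, the exterior tangent ball of radius $2r_j$ at $y_j$ does not meet $\Omega\cap B_{cr_j}(y_j)$. So the maximal ball, of radius $r_j$, touches $\bd\Omega$ at a second point $y_j'$ with $d(y_j,y_j')\geq cr_j$. We have $y_j'\in\Gamma$ and $\tau(y_j')\geq r_j$, hence Lemma \ref{halfspace} applies at both points.

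Thus two distinct half-spaces, both tangent to the ball $B_1(-e_n)$, are components of $\{v_\infty>0\}$. They are disjoint, so they are $\{z_n>0\}$ and $\{z_n<-2\}$.

In the slab between them, $v_\infty$ is subharmonic, has polynomial growth and has zero boundary values. So it vanishes there, by the Phragm\'en--Lindel\"of principle. Since $\chi_\infty=0$ on the ball, (B1) gives $\chi_\infty=0$ on the slab. We conclude by Lemma \ref{flat}.
\end{proof}

\begin{lemma}\label{density}
For all $x\in\bd\Omega$ and all small $r$, one has $\Hs(\Gamma\cap B_r(x))\geq cr^{n-1}$.
\end{lemma}

\begin{proof}
Let $\delta(y)\in(0,\infty]$ be the length of the shortest geodesic of $\Gamma$ which starts at $y$ and cannot be extended. Since ${\rm II}$ is bounded, a small geodesic disk of radius $t\leq\delta(y)$ around $y$ is a graph, of area at least $ct^{n-1}$. As $\Gamma$ is dense, it suffices to prove the following claim: {\it for $y\in\Gamma$ and small $r$, there is $y'\in\Gamma\cap\overline{B_r(y)}$ with $\delta(y')\geq cr$.}

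\smallskip
{\bf Step 1: the gap function.} Let $\Gamma_0=\{\tau<\eps_0\}$, with $\eps_0$ small. By Lemma \ref{sheets}, for $y\in\Gamma_0$ the set $\bd\Omega\cap B_{10\tau(y)}(y)$ consists of two almost parallel sheets of $\Gamma$. Let $\ell(y)$ be the distance from $y$ to the other sheet. Then $\ell$ is smooth on $\Gamma_0$, $\tau\leq\ell\leq3\tau$, and $|\nabla\ell|\to0$ uniformly as $\tau\to0$.

Locally $\ell$ is the restriction of the distance $\rho_1$ to the other sheet, so
$$
\nabla^2_\Gamma\ell=\nabla^2\rho_1|_{T\Gamma}+\scal{\nabla\rho_1}N\,{\rm II},\qquad\scal{\nabla\rho_1}N=\sqrt{1-|\nabla\ell|^2}.
$$
The form $\nabla^2\rho_1$ is bounded, has trace $\eta+O(\ell)$, and has $\nabla\rho_1$ in its kernel. Therefore
\begin{equation}\label{gap}
|\nabla^2_\Gamma\ell|\leq C,\qquad-\Delta_\Gamma\ell=2\eta+O(\ell+|\nabla\ell|^2).
\end{equation}

An inextendible geodesic of finite length converges to a point of $\bd\Omega\setminus\Gamma$, so $\ell$ and $\nabla\ell$ tend to $0$ along it. We integrate the Hessian bound backwards from the end. At small distance $t$ from the end, the geodesic is still in $\Gamma_0$ and $\ell\leq Ct^2$. In particular
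\begin{equation}\label{quadratic}
\tau\leq C\delta^2\quad\text{on }\Gamma .
\end{equation}

{\bf Step 2: the case $\eta\leq0$.} We show that $\delta\equiv\infty$. Otherwise there is $y$ with $\delta(y)$ so small that the open geodesic disk of radius $\delta(y)$ around $y$ lies in $\Gamma_0$. There $\ell>0$, and $\Delta_\Gamma\ell+C|\nabla\ell|+C\ell\geq0$ by \eqref{gap}. Hopf's barrier gives $\ell\geq c\,(\delta(y)-d_\Gamma(\cdot,y))$ on the disk. This contradicts the quadratic decay of $\ell$ along the inextendible radius.

\smallskip
{\bf Step 3: the case $\eta>0$.} Decreasing $\eps_0$, we have $-\Delta_\Gamma\ell\geq\eta$ on $\Gamma_0$. By \eqref{quadratic} it is enough to find $y'\in\Gamma\cap\overline{B_r(y)}$ with $\tau(y')\geq cr^2$. So we may assume $\Gamma\cap\overline{B_r(y)}\subset\Gamma_0$.

For a small constant $c$, the function $\ell-c\,d(\cdot,y)^2$ is strictly subharmonic on this set. It attains a positive maximum there, because the sets $\{\tau\geq a\}$ are compact. A maximum point $y'$ must lie on $\bd B_r(y)$, and then $3\tau(y')\geq\ell(y')\geq cr^2$.
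\end{proof}

\subsection{Proof of Theorem \ref{regularity}}\label{measures}

For $\varphi\in L^2(\Omega)$, consider the distribution
$$
\mu_\varphi=\varphi-\Delta G\varphi
$$
on $M$. By \eqref{subsol} it is a measure on $\bd\Omega$, nonnegative if $\varphi\geq0$. Its total mass is $\int\varphi$, and so $\|\mu_\varphi\|\leq\|\varphi\|_{L^1}$.

Let $\Cy\subset L^2(\Omega)$ be the closed span of the projections of $1$ on the eigenspaces of $\Delta_\Omega$. Each of the families $\{\Delta_\Omega v_s\}_{s>0}$ and $\{\Delta_\Omega u_t\}_{t>0}$ spans a dense subspace of $\Cy$. Also, $\mu_{\Delta_\Omega u_t}=-(\Delta+\bd_t)u_t$. So the equation in the constant flow property is equivalent to
\begin{equation}\label{cfp}
\mu_\varphi\in{\bf R}\,\sigma\qquad\text{for all }\varphi\in\Cy .
\end{equation}

On $\Gamma$ we have $\mu_f=\Hs$, hence $\Hs(\Gamma)<\infty$. A set of finite measure has density zero at $\Hs$-almost every point outside it. So Lemma \ref{density} gives $\Hs(\bd\Omega\setminus\Gamma)=0$.

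Next we show that $\mu_f(\bd\Omega\setminus\Gamma)=0$. Let $x\in\bd\Omega\setminus\Gamma$ and take $y_j\in\Gamma$ with $y_j\to x$, so that $\tau(y_j)\to0$. At large scales the limit in Lemma \ref{sheets} approaches $|z_n|$, with $\chi_\infty=1$. Hence
$$
\lim_{L\to\infty}\lim_{j\to\infty}W_{y_j}(L\tau(y_j))=\omega .
$$
By monotonicity and continuity, $W_x(r)\geq\omega-C\sqrt r$. Then \eqref{mono} gives $rh_x'\geq-C\sqrt r$, so $h_x$ is bounded and $v\leq Cr$ on $B_{2r}(x)$. Testing with a cut-off function and using Lemma \ref{density}, we find
$$
\mu_f(B_r(x))\leq Cr^{n-1}\leq C\mu_f(\Gamma\cap B_r(x)).
$$
The Lebesgue--Besicovitch density theorem now gives $\mu_f(\bd\Omega\setminus\Gamma)=0$.

By the strong maximum principle, $f>0$ in $\Omega$. So every $\varphi\geq0$ is the $L^1$ limit of $\min(\varphi,jf)$, and therefore every $\mu_\varphi$ is concentrated on $\Gamma$. By \eqref{flux}, $\mu_{\Delta_\Omega v_s}=\sqrt{\gamma(s)}\,\sigma$, and \eqref{cfp} follows. Finally, $u_t$ decreases in $t$, so $u_t\leq C_tv$ and $u_t$ is continuous on $M$. \qed

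\section{From the constant flow property to isoparametric tubes}

\begin{thm}\label{rigidity}
Part c) of Theorem \ref{main} implies d).
\end{thm}

Assume c), with $\Omega$ the interior of its closure. The function $v_1=\int_0^\infty e^{-t}u_t\,dt$ is continuous and vanishes on $\bd\Omega$. So \eqref{h10} holds as before, and $G\varphi$ tends to $0$ at $\bd\Omega$ for bounded $\varphi$. We keep the notation $\mu_\varphi$ and $\Cy$ of Section \ref{measures}; thus \eqref{cfp} holds. On $\Omega$, let $\rho=d(\cdot,\bd\Omega)$ and $R=\max\rho$.

\subsection{The wave equation}

We use Tataru's theorem \cite{Ta} in its global form (see also \cite{LL}). {\it An $H^1_{\rm loc}$ solution of $(\bd_t^2+\Delta)w=0$ on $(-T,T)\times M$ which vanishes on $(-T,T)\times O$, with $O$ open, vanishes wherever $|t|+d(x,O)<T$.}

Let $L_T$ be the space of $\varphi\in L^2(\Omega)$ which vanish on $\{\rho<T\}$, and let $K_t=1-\cos(t\sqrt{\Delta_\Omega})$.

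\begin{lemma}\label{wave}
One has $\varphi\in L_T$ if and only if $\mu_{K_t\varphi}=0$ for all $|t|<T$.
\end{lemma}

\begin{proof}
The function $w=GK_t\varphi$ has zero Cauchy data at $t=0$, and on ${\bf R}\times M$ it satisfies
$$
(\bd_t^2+\Delta)w=\varphi-\mu_{K_t\varphi}.
$$
If $\varphi\in L_T$, then by finite propagation speed $w$ vanishes near $\bd\Omega$ for $|t|<T$, and the measures vanish.

Conversely, if they vanish, $\bd_tw$ solves the wave equation on $(-T,T)\times M$ and is zero on $O=M\setminus\overline\Omega$. Since $\bd\Omega\subset\overline O$, we have $d(\cdot,O)=\rho$ in $\Omega$. By Tataru's theorem, $\varphi=\bd_t^2w|_{t=0}$ vanishes on $\{\rho<T\}$.
\end{proof}

\subsection{A radial harmonic function}

\begin{lemma}\label{radial}
There is a smooth function $\psi$ on $(0,R)$, with $\psi>0$ and $\psi'>0$, such that $\psi(\rho)$ is harmonic on $\{0<\rho<R\}$.
\end{lemma}

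\begin{proof}
{\bf Step 1.} Let $\Pi$ be the orthogonal projection on $\Cy$. It commutes with $K_t$, and $\int\Pi\varphi=\int\varphi$ because $1\in\Cy$. By \eqref{cfp}, the measure $\mu_{\Pi\varphi}$ vanishes if and only if its total mass $\int\varphi$ does. In particular, $\mu_\varphi=0$ implies $\mu_{\Pi\varphi}=0$.

So $\Pi$ preserves $L_T$, by Lemma \ref{wave}. Hence it commutes with multiplication by $1_{\{\rho\geq T\}}$, and $1_{\{\rho\geq T\}}\in\Cy$. Moreover
$$
\Cy_T:=\Cy\cap L_T=\Big\{\varphi\in\Cy:\ \int K_t\varphi=0\ \text{ for }|t|<T\Big\}.
$$

{\bf Step 2.} Let $0<T<R$, and let $\varphi\in\Cy_T$ have zero integral. The function $t\mapsto\int K_tG\varphi$ vanishes at $0$ with its first derivative. Its second derivative is $\int(\varphi-K_t\varphi)=0$ for $|t|<T$. So $G\varphi\in\Cy_T$.

This has two consequences. First, there is a function $\xi$ on $\{\rho<R\}$, independent of $T$, such that
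\begin{equation}\label{below}
G\varphi=\Big(\int\varphi\Big)\,\xi\quad\text{on }\{\rho<T\},\qquad\text{for all }\varphi\in\Cy_T .
\end{equation}
Taking $\varphi=1_{\{\rho\geq T\}}$, we see that $\xi$ is harmonic and tends to $0$ at $\bd\Omega$. It is positive in any component of $\Omega$ where $\rho$ reaches $R$.

Second, let $\varphi\in\Cy$ vanish on $\{\rho\geq T\}$. By the symmetry of $G$, the element $1_{\{\rho\geq T\}}G\varphi$ of $\Cy_T$ is orthogonal to all elements of $\Cy_T$ with zero integral. Therefore
\begin{equation}\label{above}
G\varphi\ \text{ is constant on }\{\rho>T\}.
\end{equation}

{\bf Step 3.} Fix $0<r<R$. Let $\varphi_\eps\in\Cy$ be the characteristic function of $\{r-2\eps\leq\rho<r-\eps\}$, and let $m_\eps=\int\varphi_\eps$. The Poincar\'e inequality in $W^{1,1}_0(\Omega)$, applied to $\min((\rho-r+2\eps)^+,\eps)$, gives $m_\eps\geq c\eps$. Since $\varphi_\eps\to0$ in every $L^p$ with $p<\infty$, we have $\nabla G\varphi_\eps\to0$ locally uniformly in $\Omega$.

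Let $\rho(x)=r$, and let $x_\eps$ be the point at distance $3\eps$ from $x$ on a shortest segment to $\bd\Omega$. By \eqref{above}, $c_\eps=G\varphi_\eps(x)$ does not depend on $x$. By \eqref{below},
$$
m_\eps\,\xi(x_\eps)=G\varphi_\eps(x_\eps)=c_\eps+o(\eps).
$$
Hence $\xi(x)=\lim c_\eps/m_\eps$ depends only on $r$. So $\xi=\psi(\rho)$.

Restricting $\xi$ to a shortest segment of length $R$ shows that $\psi$ is smooth and positive. By the maximum principle, $\xi<\psi(r)$ on $\{\rho<r\}$. This set contains a small ball, centered on the segment, which touches $\{\rho=r\}$. Hopf's lemma gives $\psi'(r)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}

By Lemma \ref{radial}, $\rho$ is smooth on $\{0<\rho<R\}$, and $\Delta\rho=\psi''(\rho)/\psi'(\rho)$ there. So its level sets are compact hypersurfaces of constant mean curvature. Its gradient lines are geodesics which run from $\bd\Omega$ to $P=\{\rho=R\}$. Hence $d:=d(\cdot,P)$ equals $R-\rho$ in $\Omega$, and $\Omega=\{d<R\}$. The set $P$ is null, since $|\nabla\rho|=1$ a.e.

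\smallskip
{\bf The boundary.} The gradient lines define a smooth map $[0,R]\times\{\rho=R/2\}\to M$. Its Jacobian $J(r)$ is smooth on $[0,R]$ and is a multiple of $1/\psi'(r)$ inside. As $\psi'$ is integrable at $0$, we have $J(0)>0$. So the map is an immersion at $r=0$ as well.

Suppose that two sheets of the immersed boundary meet at a point. Their inner collars are disjoint, so the sheets are tangent there, with opposite inner normals, and they do not cross. Let $\eta$ be their common mean curvature. If $\eta=0$, they coincide near the point, by the strong maximum principle. The point is then interior to $\overline\Omega$, which is excluded. If $\eta\neq0$, the difference of the two graphs has nonzero Hessian at the contact points, so these form a null set. This will give ii) in Definition \ref{tube}.

\smallskip
{\bf The soul.} The regularity and minimality of focal sets are classical \cite{Wa,GT}; here is a direct argument. For $T<R$, the function $G1_{\{\rho<T\}}$ equals $e_T(\rho)$, where
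$$
e_T(0)=0,\qquad e_T'(r)=J(r)^{-1}\int_{\min(r,T)}^TJ .
$$
Indeed $e_T(\rho)$ lies in $H^1_0(\Omega)$ and solves the equation. Letting $T\to R$, we see that $G1$ is an increasing function of $\rho$.

So the smooth function $E=\max G1-G1$ has the form $q(d)$. Restricting it to a gradient line shows that $q$ is smooth on $[0,R)$, with $q(0)=q'(0)=0$. Since $\Delta E=-1$, the number $a=q''(0)$ is positive. Thus
$$
|\nabla E|\sim ad,\qquad|\nabla E|^2\sim2aE\qquad\text{as }d\to0 .
$$
At $x_0\in P$, the Hessian $B$ of $E$ therefore satisfies $B^2=aB$ and ${\rm tr}\,B=1$. Its rank is $m=1/a$, independently of $x_0$.

Choose coordinates in which $B$ is diagonal, with its nonzero entries first. Near $x_0$, the set $P'=\{\bd_1E=\dots=\bd_mE=0\}$ is a submanifold of codimension $m$ which contains $P$. The derivative of $\nabla E$ along $P'$ vanishes at $x_0$, so $|\nabla E|=o(d)$ on $P'$ near $x_0$. Since $|\nabla E|\sim ad$, we get $P'=P$ near $x_0$.

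So $P$ is a closed submanifold, and the gradient lines are its normal geodesics. Hence $\Omega$ satisfies Definition \ref{tube}. Along the geodesic with initial unit normal $\nu$,
$$
-\Delta d=\frac{m-1}d-\scal{\vec H}\nu+O(d),
$$
where $\vec H$ is the mean curvature vector of $P$. The left side does not depend on $\nu$, so $\vec H=0$. \qed

\subsection{End of the proof of Theorem \ref{main}}

It remains to show that an isoparametric tube $\Omega$ is critical at all times and for all $k$. The closed disk bundle $\tilde\Omega$, with the metric $\Phi^*g$, is a compact manifold with smooth boundary, and its interior is isometric to $\Omega$. By ii) in Definition \ref{tube}, the elements of $\V$ have zero trace on $\bd\tilde\Omega$. So $\V=H^1_0(\tilde\Omega)$.

By iii), the volume element in normal coordinates is a function of $d$ times a fixed measure. Hence the weak equation for $v_s$, evaluated on a radial function, depends only on the averages of the test function over the equidistants. The solution in the class of radial functions is therefore $v_s$ itself (this averaging argument is from \cite{S2}).

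So $\bd_Nv_s$ is constant on $\bd\tilde\Omega$. Formula \eqref{hadamard}, applied on $\tilde\Omega$, gives $\dot Q(s)=(\bd_Nv_s)^2\int_\Omega\dv V$. By Lemma \ref{variation}, all $\dot H(t)$ and $\dot T_k$ vanish when $\int_\Omega\dv V=0$. \qed

\section{Proof of Theorem \ref{sharp}}

Let $\Sigma$ be a flat torus of dimension $n-1$. On ${\bf R}\times\Sigma$ consider the complete metric
$$
dr^2+J(r)^{2/(n-1)}g_\Sigma,\qquad J'=2\beta J,\quad J(0)=1,\quad\beta(6-r)=\beta(r),
$$
and let $\Omega=(0,6)\times\Sigma$. The two components of $\{\rho=r\}$ have mean curvatures $\mp2\beta(r)$. So $\Omega$ is not an isoparametric tube unless $\beta=0$ on $[0,6]$.

The function $v_s$ depends only on $r$. Let $\mathcal D(t)$ be the function with Laplace transform
$$
\hat{\mathcal D}(s)=v_s'(0)^2-v_s'(6)^2 .
$$
By \eqref{hadamard}, $\Omega$ is critical at time $t$ if and only if $\mathcal D(t)=0$, and it is critical for $T_k$ if and only if $\hat{\mathcal D}^{(k-1)}(0)=0$. These quantities are continuous in $\beta$. They are also {\it odd} in $\beta$, because the reflection $r\mapsto6-r$ replaces $\beta$ by $-\beta$.

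If $S$ is finite, apply the Borsuk--Ulam theorem on the unit sphere of the span of the functions $\cos(\pi jr/3)$, $0\leq j\leq\#S+\#K$. This gives an analytic example.

Now let $S$ be infinite. Scaling the metric scales the times, so we may assume that $\eps=\sum_{t\in S}t$ is as small as we wish. We use two Banach spaces:
\begin{itemize}
\item $\mathcal B$ consists of the $C^1$ functions on ${\bf R}$ supported in $[1,2]$. For $p\in\mathcal B$ we write $\hat p(z)=\int e^{-zx}p(x)\,dx$.
\item $\mathcal A$ consists of the functions $\phi$ which are continuous on the sector $\Lambda=\{|\arg(z-1)|\leq\pi/4\}$, holomorphic inside, and real on the real axis, with $\|\phi\|=\sup e^{3\re z}|\phi(z)|<\infty$.
\end{itemize}

\begin{lemma}\label{response}
On a ball around $0$ in $\mathcal B$ there are odd Lipschitz maps $p\mapsto\beta_p\in C^0[0,6]$ and $p\mapsto\phi_p\in\mathcal A$ with the following property. If $p\neq0$ is smooth, then $\beta_p$ is smooth, nonzero, supported in $[1,5]$ and symmetric about $3$, and the corresponding function $\mathcal D$ satisfies
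$$
\mathcal D(t)=\frac{16}{\sqrt{\pi t}}\Big(\hat p(1/t)+\phi_p(1/t)\Big),\qquad0<t\leq1 .
$$
\end{lemma}

\begin{lemma}\label{interpolation}
For small $\eps$ there is a linear map $\mathcal R:\mathcal A\to\mathcal B\cap C^\infty$ such that $\widehat{\mathcal R\phi}(1/t)=\phi(1/t)$ for all $t\in S$, and $\|\mathcal R\phi\|_{C^1}\leq C\eps\|\phi\|$ with an absolute constant $C$. The space $\mathcal N$ of smooth $p\in\mathcal B$ with $\hat p(1/t)=0$ for all $t\in S$ has infinite dimension.
\end{lemma}

These lemmas are proved in the appendices. For small $\eps$ and small $p_0\in\mathcal N$, the contraction principle solves the equation
$$
p=p_0-\mathcal R\phi_p .
$$
The solution $p$ is a smooth function. It is odd and continuous in $p_0$, and it is nonzero if $p_0\neq0$. By construction $\mathcal D=0$ on $S$. Finally, the Borsuk--Ulam theorem, on a small sphere in a subspace of $\mathcal N$ of dimension $\#K+1$, provides $p_0$ for which $\hat{\mathcal D}^{(k-1)}(0)=0$ for all $k\in K$. \qed

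\section{Appendix 1: proof of Lemma \ref{response}}

The construction is an analogue of Simon's $A$-equation \cite{Si}. We allow complex $p$. Every object below is then holomorphic in $p$ and bounded on a small ball, hence Lipschitz on a smaller one.

\smallskip
{\bf Step 1.} Put $\alpha(\xi)=\frac d{d\xi}\big(2\xi p(\xi^2)\big)$. On the triangle $r,\xi\geq0$, $r+\xi\leq3$, solve by iteration in $C^0$ the equation
\begin{equation}\label{aeq}
A(r,\xi)=\alpha(r+\xi)+\int_0^rA(x,0)\,(A*A)(x,r+\xi-x)\,dx,
\end{equation}
where $(A*A)(x,\xi)=\int_0^\xi A(x,y)A(x,\xi-y)\,dy$. The solution is small and odd in $p$. It vanishes for $r+\xi\leq1$, and it satisfies $(\bd_r-\bd_\xi)A=A(r,0)\,A*A$.

If $p$ is smooth, the iterates $A_i$ satisfy, in the sup norm,
$$
\|\bd_\xi^mA_{i+1}\|\leq\|\alpha^{(m)}\|+9\|A_i\|^2\|\bd^m_\xi A_i\|+C_m\max_{j<m}\|\bd_\xi^jA_i\|^3 .
$$
Since $9\|A_i\|^2\leq1/2$, induction on $m$ bounds all $\xi$-derivatives. The differential equation then shows that $A$ is smooth.

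On $[0,3]$, let $\beta=\beta_p$ be $A(r,0)$ times a fixed cut-off which is $1$ on $[0,2]$ and $0$ near $3$, and extend it symmetrically. If $\beta=0$, then \eqref{aeq} gives $\alpha=0$ on $[0,2]$, so $p=0$.

\smallskip
{\bf Step 2.} Let $\re k\geq1$ and $U=1-k^2v_{k^2}$. Define $a,b$ by $\sqrt J\,U=a+b$ and $\sqrt J\,U'=k(b-a)$. The problem $U''+2\beta U'=k^2U$, $U(0)=U(6)=1$, becomes $a'=-ka+\beta b$, $b'=kb+\beta a$, or in integral form
\begin{align*}
a(r)&=e^{-kr}\big(1-b(0)\big)+\int_0^re^{-k(r-x)}\beta b\,dx,\\
b(r)&=e^{-k(6-r)}\big(\sqrt{J(6)}-a(6)\big)-\int_r^6e^{-k(x-r)}\beta a\,dx .
\end{align*}
Use the sup norm with weight $e^{\min(r,6-r)\re k}$. The terms in $b(0),a(6)$ define an operator of norm at most $1$, whose square has norm at most $e^{-6}$. The integrals have norm at most $\|\beta\|_{L^1}$. So for small $\beta$ there is a unique solution, and $|a|+|b|\leq Ce^{-r\re k}$ on $[0,3]$.

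By the equation for $A$, the function $Z(r)=-\int_0^{2-r}e^{-2k\xi}A(r,\xi)\,d\xi$ satisfies
$$
Z'=2kZ+\beta(1-Z^2)+O\big(e^{-2(2-r)\re k}\big)\quad\text{on }[0,2].
$$
Hence $y=b-Za$ satisfies $y'=(k-\beta Z)y+O(e^{-(4-r)\re k})$. Since $y(2)=O(e^{-2\re k})$, we get $y(0)=O(e^{-4\re k})$. Also $Z(0)=O(e^{-2\re k})$ and $a(0)+b(0)=1$. Therefore
$$
k\,v_{k^2}'(0)=a(0)-b(0)=1-2Z(0)+O(e^{-4\re k}).
$$
By reflection, $-k\,v'_{k^2}(6)$ is given by the same formula with $-p$ in place of $p$. As $-Z(0)=2k\int e^{-2k\sqrt x}p(x)\,dx$, we obtain
$$
\hat{\mathcal D}(k^2)=16\int\frac{e^{-2k\sqrt x}}k\,p(x)\,dx+\frac{E_p(k)}{k^2},\qquad|E_p(k)|\leq Ce^{-4\re k},
$$
with $E_p$ odd in $p$.

\smallskip
{\bf Step 3.} The first term is the Laplace transform of $16\,\hat p(1/t)/\sqrt{\pi t}$. Inverting the second one gives the formula of the lemma, with
$$
\phi_p(z)=\frac1{16\,i\sqrt{\pi z}}\int_{\re k=\lambda}e^{k^2/z}E_p(k)\,\frac{dk}k,\qquad\text{for any }\lambda\geq1 .
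$$
On this line, $|e^{k^2/z}|$ is a Gaussian with integral $e^{\lambda^2/\re z}\sqrt{\pi/\re(1/z)}$. For $z\in\Lambda$, the choice $\lambda=2\re z$ gives $|\phi_p(z)|\leq Ce^{-4\re z}$. \qed

\section{Appendix 2: proof of Lemma \ref{interpolation}}

We use a multiplier of the kind familiar from M\"untz approximation \cite{LK}. Let
$$
\Psi(z)=\prod_{t\in S}(1-t^2z^2),\qquad\Psi_*(x)=\prod_{t\in S}(1+t^2x^2).
$$
For $x,y\geq0$ one has
$$
\Psi_*'\leq\eps\Psi_*,\qquad\Psi_*(x)\leq e^{\eps x},\qquad\Psi_*(x+y)\leq\Psi_*(2x)\Psi_*(2y).
$$
If $\zeta\in\bd\Lambda$ and $t\leq1/4$, then $|1+t\zeta|\geq1$ and $|1-t\zeta|\geq\max(1/2,1-t|\zeta|)$. So $|\Psi(\zeta)|\geq e^{-2\eps|\zeta|}$ on $\bd\Lambda$.

There is an absolute constant $c_0>0$ such that
$$
\Big|\frac{\sinh z}z\Big|\leq e^{|\re z|}\,(1+c_0^2|z|^2)^{-1/2}.
$$
Let $(a_i)$ consist of the numbers $2t/c_0$, $t\in S$, each taken twice, and of $1/8,1/16,\dots$. For small $\eps$ their sum is at most $1/2$. Let $p_1$ be the convolution of the uniform probability densities on the intervals $[-a_i,a_i]$, translated by $3/2$. Then $\hat p_1(0)=1$. With $I(z)=\max(-\re z,-2\re z)$, we have for every $m$
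\begin{equation}\label{bump}
\Psi_*(2|z|)\,|\hat p_1(z)|\leq C_m(1+|z|)^{-m}e^{I(z)},
\end{equation}
where $C_m$ does not depend on $S$. By the Paley--Wiener theorem, the functions $z^j\Psi(z)\hat p_1(z)$, $j\geq0$, are transforms of elements of $\mathcal N$. So $\mathcal N$ has infinite dimension.

For $\phi\in\mathcal A$ define the entire function
$$
\widehat{\mathcal R\phi}(z)=\frac1{2\pi i}\int_{\bd\Lambda}\frac{\phi(\zeta)}{\Psi(\zeta)}\,\frac{\Psi(\zeta)-\Psi(z)}{\zeta-z}\,\hat p_1(z-\zeta)\,d\zeta .
$$
At $z=1/t$, $t\in S$, it equals $\phi(z)$ by Cauchy's formula. The difference quotient is at most $\eps\,\Psi_*(2|\zeta|)\Psi_*(2|z-\zeta|)$ in modulus, and $I(z-\zeta)\leq I(z)+2\re\zeta$. So by \eqref{bump} the integrand is bounded by
$$
C_m\,\eps\,\|\phi\|\;e^{-(1-6\eps)\re\zeta}(1+|\zeta|)^m\;(1+|z|)^{-m}e^{I(z)} .
$$
By the Paley--Wiener theorem, $\mathcal R\phi$ is smooth and supported in $[1,2]$, and $\|\mathcal R\phi\|_{C^1}\leq C\eps\|\phi\|$. It is real, by symmetry under conjugation. \qed

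\end{document}
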